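\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\st}{star}
\newcommand{\tH}{\tilde{H}}

\title{The Facet Defect of a Flag Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a flag complex $\Delta$ we attach a number, its \emph{facet defect}, which counts the tuples of facets having no common vertex inside a best possible facet. We show that this number controls the homology created when $\Delta$ is glued together from a contractible subcomplex. It follows that the clique complex of an $n$-vertex graph with no induced $4$-cycle has total Betti number at most $n^4$, over every field. More generally, if the graph has no induced $K_{2,\dots,2}$ with $\nu+1$ parts, the total Betti number is at most $n^{2\nu(2\nu+1)}$. This answers a question of Adiprasito, Nevo and Tancer, whose upper bounds were superpolynomial. The same bounds hold for the size of the whole minimal free resolution of the Alexander dual ideal. As an application of the method, we bound the M\"obius function of a lattice with $N$ elements by $N^{O(\sqrt{\log N})}$, and by a polynomial in $N$ when the breadth is bounded.
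\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the clique complex of a graph $G$ with $n$ vertices, and take homology with coefficients in an arbitrary field $k$. The \emph{total Betti number} of $\Delta$ is $b(\Delta)=\sum_j \dim_k \tH_j(\Delta)$. It is less than $n$ when $G$ is chordal, and it can be exponential in $n$ in general. Adiprasito, Nevo and Tancer \cite{ant} studied the maximum $b_H(n)$ of $b(\Delta)$ over graphs with at most $n$ vertices and no induced copy of a fixed graph $H$. They showed that $b_H(n)$ grows exponentially unless $H$ is an induced subgraph of some
\[
O_r=K_{2,\dots,2}\qquad (r \text{ parts}),
\]
and that it grows subexponentially in the remaining cases. For the $4$-cycle $O_2$ they proved
\[
c\,n^{3/2}<b_{O_2}(n)<n^{C\sqrt{\log n}},
\]
and they asked whether $b_{O_r}(n)$ is bounded by a polynomial for each fixed $r$. To our knowledge no polynomial bound was known, even for $r=2$. Counting small faces does not give one, since graphs without induced $4$-cycles can have homology in arbitrarily high dimension \cite{js}. In this paper we show that the answer is yes for every $r$.

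We say that $\Delta$ is \emph{$O_r$-free} if $G$ has no induced $O_r$. The bounds are proved through the following invariant.

\begin{definition}\label{def:fd}
Let $\nu\ge1$. For a facet $Q$ of $\Delta$, let $\fd_\nu(\Delta,Q)$ be the number of sequences $(F_1,\dots,F_\nu)$ of facets, not necessarily distinct, such that
\[
Q\cap F_1\cap\dots\cap F_\nu=\emptyset .
\]
The \emph{facet defect} of $\Delta$ is $\fd_\nu(\Delta)=\min_Q \fd_\nu(\Delta,Q)$.
\end{definition}

Our main results are collected in the next statement (see Theorems \ref{square} and \ref{general}, Corollary \ref{links} and Lemma \ref{facets}).

\begin{theorem}\label{intro1}
Let $\nu\geq 1$, and let $\Delta$ be an $O_{\nu+1}$-free flag complex with $n\geq 1$ vertices and $m$ facets.
\begin{enumerate}
\item (Four-cycles) If $\nu=1$, then $b(\Delta)\le \fd_1(\Delta)^2\le m^2\le n^4$.
\item (Polynomial growth) For every $\nu$,
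\[
b(\Delta)\le m^{\nu+1}\fd_\nu(\Delta)\le m^{2\nu+1}\le n^{2\nu(2\nu+1)} .
\]
\item (Links) The sum of $b(\lk\tau)$ over all faces $\tau$ of $\Delta$ is at most $m^{2\nu+1}$. If $\nu=1$, it is at most $m^2$.
\end{enumerate}
\end{theorem}

Together with the exponential examples of \cite{ant}, this shows that no intermediate growth occurs.

\begin{corollary}\label{intro2}
For every graph $H$, the function $b_H(n)$ is either bounded by a polynomial or at least $2^{\lfloor n/6\rfloor}$. The first case holds if and only if $H$ is an induced subgraph of some $O_r$.
\end{corollary}

The proof has a parallel in the work of Dao and Schweig on the type defect \cite{ds}. They compare a Betti number with a codimension, follow the comparison through a Mayer--Vietoris gluing, and characterize chordal graphs by imposing it on all induced subgraphs. They also prove that a Stanley--Reisner ideal of codimension $c$ with an $s$-linear resolution has at least $\binom{s+c-1}{s}$ minimal generators. A similar bound holds for the nerve of the facets of $\Delta$, where the facet defect takes the place of the codimension (Remark \ref{nerve}). A large defect forces the nerve to have many non-faces. A small defect means that $\Delta$ is obtained from a contractible complex by few gluings. Applying the first fact to all links and the second to $\Delta$ closes an induction.

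Every flag complex is $O_r$-free for some $r$, so one can also ask what remains true with no forbidden subgraph. This includes the problem of the largest M\"obius function of a lattice with $N$ elements, posed in the exercises to \cite[Chapter 3]{ec1}. Ziegler \cite{ziegler} constructed lattices with $|\mu(\hat0,\hat1)|\ge N^{2-\varepsilon}$, and the best upper bound we know of is $N^{O(\log N)}$. We improve this, but we do not reach a polynomial bound for all lattices.

\begin{theorem}\label{intro3}
Every flag complex with $m$ facets satisfies $b(\Delta)\le m^{2\sqrt{\log_2 m}+3}$. Every lattice with $N\ge2$ elements satisfies
\[
|\mu(\hat0,\hat1)|\le N^{2\sqrt{\log_2N}+3},
\]
and $|\mu(\hat0,\hat1)|\le N^{2\nu+1}$ if its breadth is at most $\nu$.
\end{theorem}

Section \ref{s:background} contains the gluing inequality and the basic properties of the facet defect. Section \ref{s:square} treats graphs without induced $4$-cycles. In Section \ref{s:general} we prove the general case and derive its consequences for free resolutions. Section \ref{s:lattices} is devoted to Theorem \ref{intro3}.

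\section{Background and preliminary results}\label{s:background}

Let $\Delta$ be a finite simplicial complex with vertex set $V$. We write $\Delta|_W$ for the subcomplex induced on $W\subseteq V$, and $\Delta-v$ for $\Delta|_{V\setminus\{v\}}$. Put $b_j(\Delta)=\dim_k\tH_j(\Delta)$. The complex $\{\emptyset\}$ has one facet, and $b=b_{-1}=1$ for it. The link of a non-face is the void complex, whose homology is zero. For a face $\tau$, we let $m_\tau$ be the number of facets containing $\tau$, so $m=m_\emptyset$. The facets of $\lk\tau$ are the $m_\tau$ sets $F\setminus\tau$, where $F\supseteq\tau$ is a facet of $\Delta$.

A complex is \emph{flag} if it is the clique complex of its graph. We denote the open and closed neighborhoods of a vertex by $N(v)$ and $N[v]$. Links in a flag complex are induced subcomplexes. Hence links and induced subcomplexes of an $O_r$-free flag complex are again flag and $O_r$-free.

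We begin with the cost of gluing vertices onto an induced subcomplex. The inequality is a homological relative of Weisner's recursion for the M\"obius function.

\begin{proposition}\label{glue}
For every complex $\Delta$, every $W\subseteq V$ and every $j$,
\[
b_j(\Delta)\le b_j(\Delta|_W)+\sum_{\substack{\emptyset\ne\tau\in\Delta\\ \tau\cap W=\emptyset}} b_{j-1}(\lk\tau).
\]
\end{proposition}

\begin{proof}
A complex $\Gamma$ with a vertex $v$ is the union of $\Gamma-v$ and the cone $\st v$, which meet in $\lk_\Gamma v$. The Mayer--Vietoris sequence
\[
\tH_j(\lk_\Gamma v)\to\tH_j(\Gamma-v)\to\tH_j(\Gamma)\to\tH_{j-1}(\lk_\Gamma v)
\]
gives
\begin{align}
b_j(\Gamma)&\le b_j(\Gamma-v)+b_{j-1}(\lk_\Gamma v),\label{mv1}\\
b_j(\Gamma-v)&\le b_j(\Gamma)+b_j(\lk_\Gamma v).\label{mv2}
\end{align}
Both inequalities are trivially true if $v$ is not a vertex of $\Gamma$.

We use induction on $|V\setminus W|$; there is nothing to prove if $W=V$. Choose $v\in V\setminus W$. By \eqref{mv1} and the induction hypothesis for $\Delta-v$,
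\[
b_j(\Delta)\le b_j(\Delta|_W)+b_{j-1}(\lk v)+\sum_\tau b_{j-1}\big((\lk\tau)-v\big),
\]
where $\tau$ runs over the nonempty faces disjoint from $W\cup\{v\}$. By \eqref{mv2}, the term indexed by $\tau$ is at most $b_{j-1}(\lk\tau)+b_{j-1}(\lk(\tau\cup\{v\}))$. Each nonempty face disjoint from $W$ occurs exactly once among the sets $\{v\}$, $\tau$ and $\tau\cup\{v\}$, which proves the claim.
\end{proof}

We will apply this with $\Delta|_W$ contractible. Such subcomplexes come from Barmak's star cluster lemma \cite{barmak}, which is part (1) below. Part (2) combines it with a standard Helly-type argument.

\begin{lemma}\label{cluster}
Let $Q$ be a nonempty face of a flag complex $\Delta$.
\begin{enumerate}
\item The subcomplex $\bigcup_{q\in Q}\st q$ is contractible.
\item Suppose that $\Delta$ is $O_{\nu+1}$-free and $Q\subseteq W\subseteq V$. If every subset of $W$ with at most $\nu$ elements is contained in $N[q]$ for some $q\in Q$, then $\Delta|_W$ is contractible.
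\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Delta$ is flag, $\bigcap_{q\in Q'}\st q=\st Q'$ for each nonempty $Q'\subseteq Q$, and this is a cone. By the nerve theorem \cite{bjorner}, the union is homotopy equivalent to a simplex.

(2) By (1) applied to $\Delta|_W$, it is enough to show that each face of $\Delta|_W$ lies in $N[q]$ for some $q\in Q$. Suppose not, and let $\{x_1,\dots,x_r\}$ be a minimal face for which this fails. Then $r\ge\nu+1\geq 2$. By minimality, for each $i$ there is $q_i\in Q$ such that $x_l\in N[q_i]$ for all $l\ne i$, and necessarily $x_i\notin N[q_i]$. These conditions show that the $q_i$ are distinct. Moreover $q_i$ is none of the $x_l$, because $x_i\in N[x_l]$ for every $l$. The $x_i$ form a clique, the $q_i$ form a clique, and $q_i$ is adjacent to $x_l$ exactly when $l\neq i$. So these $2r$ vertices induce $O_r$, which contains an induced $O_{\nu+1}$. This is a contradiction.
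\end{proof}

The next inequality says that the links of $\Delta$ cannot all have large defect. It holds because a tuple of facets has only one intersection.

\begin{proposition}\label{count}
For each face $\tau$, at least $m_\tau\fd_\nu(\lk\tau)$ sequences of $\nu+1$ facets of $\Delta$ have intersection exactly $\tau$. Consequently
\[
\sum_{\tau\in\Delta}m_\tau\fd_\nu(\lk\tau)\le m^{\nu+1}.
\]
\end{proposition}

\begin{proof}
The sequences with intersection $\tau$ correspond to the sequences of $\nu+1$ facets of $\lk\tau$ with empty intersection. There are $m_\tau$ choices for the first entry, and each has at least $\fd_\nu(\lk\tau)$ completions. Summing over $\tau$ counts each of the $m^{\nu+1}$ sequences at most once.
\end{proof}

\begin{remark}\label{nerve}
Suppose that $\Delta\ne\{\emptyset\}$, and let $\mathcal N$ be the nerve of its facets. The codimension of $\mathcal N$ is $\min_v(m-m_{\{v\}})$. Choosing $Q$ to contain the minimizing vertex shows that $d=\fd_1(\Delta)$ is at most this codimension. The quadratic generators of the Stanley--Reisner ideal of $\mathcal N$ are the pairs of disjoint facets. Since $m\ge d+1$, Proposition \ref{count} for $\tau=\emptyset$ shows that there are at least $\binom{d+1}{2}$ of them. This is the bound of \cite[Theorem 1.2]{ds} for quadrics, with the defect in place of the codimension. In this form it needs no hypothesis on the resolution, so it is available in every link.
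\end{remark}

Finally we need the known fact that $O_{\nu+1}$-free graphs have polynomially many maximal cliques \cite{by,farber}. We include the short proof.

\begin{lemma}\label{facets}
Let $\nu\geq 0$. An $O_{\nu+1}$-free flag complex with at most $n$ vertices, $n\ge1$, has at most $n^{2\nu}$ facets.
\end{lemma}

\begin{proof}
For $\nu=0$ the complex is a simplex. Let $\nu\ge1$ and fix a vertex $v$. The map $F\mapsto F\setminus\{v\}$ is injective on facets. Suppose that $F\setminus\{v\}$ is not a facet of $\Delta-v$. Then $v\in F$, and $F\setminus\{v\}$ can be enlarged by a vertex $w\neq v$ that is not adjacent to $v$. So $F\setminus\{v\}$ is a facet of $\Delta|_{N(v)\cap N(w)}$. This complex is $O_\nu$-free, and by induction it has at most $n^{2\nu-2}$ facets. Deleting the vertices one at a time uses each non-edge $vw$ once, and gives $m\le 1+\binom n2 n^{2\nu-2}\le n^{2\nu}$.
\end{proof}

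\section{Graphs without induced four-cycles}\label{s:square}

The flag complexes in this section are those whose Stanley--Reisner ideals are linearly presented \cite{eghp}. Here $\fd_1(\Delta,Q)$ is just the number of facets disjoint from $Q$, and all the other facets can be disposed of at once.

\begin{theorem}\label{square}
If $\Delta$ is an $O_2$-free flag complex, then $b(\Delta)\le\fd_1(\Delta)^2$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. For $\Delta=\{\emptyset\}$ both sides equal $1$. Otherwise choose a facet $Q$ such that the set $\mathcal D$ of facets disjoint from $Q$ has $\fd_1(\Delta)$ elements. Let $W$ be the union of the facets that meet $Q$. Then $Q\subseteq W$, and each vertex of $W$ lies in $N[q]$ for some $q\in Q$. By Lemma \ref{cluster}, $\Delta|_W$ is contractible.

Let $\tau$ run over the nonempty faces disjoint from $W$. Proposition \ref{glue}, the induction hypothesis and the trivial bound $\fd_1(\lk\tau)\le m_\tau$ give
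\[
b(\Delta)\le\sum_\tau b(\lk\tau)\le\sum_\tau\fd_1(\lk\tau)^2\le\sum_\tau m_\tau\fd_1(\lk\tau).
\]
By Proposition \ref{count}, the last sum is at most the number of ordered pairs of facets whose intersection is one of these faces $\tau$. A facet containing such a $\tau$ is not contained in $W$, so it belongs to $\mathcal D$. Thus there are at most $|\mathcal D|^2$ such pairs.
\end{proof}

\begin{example}\label{plane}
Let $G$ be the point--line incidence graph of a projective plane of order $q$. It has girth $6$ and $n=2(q^2+q+1)$ vertices, and its clique complex has $b=q^3$. This gives the lower bound of order $n^{3/2}$ quoted in the introduction. The line graph of $G$ also has no induced $4$-cycle. Its maximal cliques correspond to the vertices of $G$, and the nerve of these cliques is $G$. So its clique complex has $m=2(q^2+q+1)$ and $b=q^3$. The exponent $2$ in Theorem \ref{square} therefore cannot be lowered below $3/2$.
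\end{example}

\begin{observation}
The choice of $W$ in the proof above fails as soon as induced $4$-cycles are allowed. If $\Delta$ is itself a $4$-cycle, the facets that meet a given facet cover every vertex, and $\Delta|_W=\Delta$ is a circle.
\end{observation}

\section{Ideals with bounded induced matching number}\label{s:general}

The Stanley--Reisner ideal $I_\Delta\subseteq S=k[x_v:v\in V]$ of a flag complex is the edge ideal of the complement of its graph. The complex is $O_{\nu+1}$-free exactly when that complement has induced matching number at most $\nu$.

For general $\nu$ we choose $W$ at random. We want a face that lies in many facets to meet $W$ with high probability. Random orderings are used in a similar spirit in \cite{cs,gmpst}.

\begin{proposition}\label{random}
Let $\Delta\ne\{\emptyset\}$ be an $O_{\nu+1}$-free flag complex. There is a random subset $W\subseteq V$ such that $\Delta|_W$ is always contractible and, for every nonempty face $\tau$,
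\[
\Pr(\tau\cap W=\emptyset)\le\frac{\fd_\nu(\Delta)}{m_\tau^{\nu}} .
\]
\end{proposition}

\begin{proof}
Fix a facet $Q$ with $\fd_\nu(\Delta,Q)=\fd_\nu(\Delta)$. Call a set $\mathcal A$ of facets \emph{admissible} if $Q\cap F_1\cap\dots\cap F_\nu\ne\emptyset$ for all $F_1,\dots,F_\nu\in\mathcal A$, repetitions allowed. Order the facets uniformly at random. Starting from $\mathcal A=\emptyset$, examine them in this order, and accept a facet into $\mathcal A$ whenever $\mathcal A$ remains admissible. Let $W$ be the union of $Q$ and all the accepted facets.

Consider a set of at most $\nu$ vertices of $W$, and choose for each of them a member of $\mathcal A\cup\{Q\}$ that contains it. By admissibility, some $q\in Q$ lies in all the chosen facets. The given vertices then lie in $N[q]$. So $\Delta|_W$ is contractible by Lemma \ref{cluster}.

Now fix a nonempty face $\tau$. For $0\le j\le\nu-1$, let $\mathcal P_j$ be the set of sequences $(P_1,\dots,P_j,F)$ of distinct facets such that
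\[
\tau\not\subseteq P_i\ \text{ for all } i,\qquad \tau\subseteq F,\qquad Q\cap P_1\cap\dots\cap P_j\cap F=\emptyset .
\]
Say that such a sequence \emph{occurs} if $P_1,\dots,P_j,F$ appear in this order, and $F$ precedes every other facet containing $\tau$. This prescribes the first $j+1$ entries in the relative order of $m_\tau+j$ facets. Its probability is therefore
\[
\frac{1}{m_\tau(m_\tau+1)\cdots(m_\tau+j)}\le\frac1{m_\tau^{j+1}} .
\]

Suppose that $\tau\cap W=\emptyset$, and let $F$ be the first facet containing $\tau$. Then $F$ was rejected. Hence there are $j\le\nu-1$ distinct facets $P_1,\dots,P_j$, accepted before $F$, with $Q\cap P_1\cap\dots\cap P_j\cap F=\emptyset$. None of them contains $\tau$, by the choice of $F$. Listing them in order of appearance, we obtain a member of $\mathcal P_j$ that occurs. It follows that
\begin{equation}\label{union}
\Pr(\tau\cap W=\emptyset)\le\frac1{m_\tau^\nu}\sum_{j=0}^{\nu-1}|\mathcal P_j|\,m_\tau^{\nu-1-j}.
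\end{equation}
Append to a member of $\mathcal P_j$ any $\nu-1-j$ facets containing $\tau$. The result is one of the sequences counted by $\fd_\nu(\Delta,Q)$. Exactly $j$ of its entries do not contain $\tau$, so no sequence is obtained twice. Thus the sum in \eqref{union} is at most $\fd_\nu(\Delta,Q)$.
\end{proof}

\begin{theorem}\label{general}
If $\Delta$ is an $O_{\nu+1}$-free flag complex with $m$ facets, then $b(\Delta)\le m^{\nu+1}\fd_\nu(\Delta)$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. For $\Delta=\{\emptyset\}$ both sides equal $1$. Otherwise, apply Proposition \ref{glue} to the set $W$ of Proposition \ref{random} and take expectations. By the induction hypothesis for the links,
\begin{align*}
b(\Delta)&\le\sum_{\tau\ne\emptyset}\Pr(\tau\cap W=\emptyset)\,b(\lk\tau)\\
&\le\sum_{\tau\ne\emptyset}\frac{\fd_\nu(\Delta)}{m_\tau^\nu}\;m_\tau^{\nu+1}\fd_\nu(\lk\tau)
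=\fd_\nu(\Delta)\sum_{\tau\ne\emptyset}m_\tau\fd_\nu(\lk\tau).
\end{align*}
The last sum is at most $m^{\nu+1}$ by Proposition \ref{count}.
\end{proof}

\begin{corollary}\label{links}
Under the same hypotheses, $\sum_{\tau\in\Delta}b(\lk\tau)\le m^{2\nu+1}$. For $\nu=1$ the sum is at most $m^2$.
\end{corollary}

\begin{proof}
Theorem \ref{general} gives $b(\lk\tau)\le m^\nu\cdot m_\tau\fd_\nu(\lk\tau)$. For $\nu=1$, Theorem \ref{square} gives $b(\lk\tau)\le m_\tau\fd_1(\lk\tau)$. In both cases we sum over $\tau$ and apply Proposition \ref{count}.
\end{proof}

Since $\fd_\nu(\Delta)\le m^\nu$ and $m\le n^{2\nu}$, the proof of Theorem \ref{intro1} is complete.

\begin{proof}[Proof of Corollary \ref{intro2}]
If $H$ is an induced subgraph of some $O_r$, we may take $r\geq 2$. Every graph with no induced $H$ is then $O_r$-free, and Theorem \ref{intro1} applies.

Otherwise we use examples as in \cite{ant}. The complement of $H$ has a vertex of degree at least $2$, so it contains a triangle or an induced path on three vertices. In the first case let $G$ be the complement of $\lfloor n/6\rfloor$ disjoint $6$-cycles. In the second let $G$ be the complement of $\lfloor n/6\rfloor$ disjoint triangles. Then $G$ has no induced $H$. Its clique complex is a join of $\lfloor n/6\rfloor$ complexes with $b=2$, and $b$ is multiplicative under joins.
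\end{proof}

\begin{remark}
The join of $\nu$ copies of the first complex in Example \ref{plane} is $O_{\nu+1}$-free and has $b=q^{3\nu}$. So the best exponent of $n$ in Theorem \ref{intro1}(2) is at least $3\nu/2$. We do not know whether it is linear in $\nu$.
\end{remark}

We now pass to free resolutions. Let $J_\Delta$ be the Alexander dual of $I_\Delta$. It is minimally generated by the $m$ monomials $\prod_{v\notin F}x_v$, where $F$ is a facet. Thus it is the vertex cover ideal of the complement graph. Both ideals have their multigraded Betti numbers in squarefree degrees, and the two forms of Hochster's formula \cite{ms} read
\[
\beta_{i,W}(S/I_\Delta)=b_{|W|-i-1}(\Delta|_W),\qquad \beta_{i,V\setminus\tau}(J_\Delta)=b_{i-1}(\lk\tau).
\]

\begin{corollary}\label{algebra}
Let $\Delta$ be an $O_{\nu+1}$-free flag complex with $m$ facets.
\begin{enumerate}
\item For each nonempty $W\subseteq V$ we have $\sum_i\beta_{i,W}(S/I_\Delta)\le|W|^{2\nu(2\nu+1)}$.
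\item The sum of all Betti numbers of $J_\Delta$ is at most $m^{2\nu+1}$, and at most $m^2$ if $\nu=1$.
\item Fix $\nu$ and a finite field $k$. The minimal free resolution of $J_\Delta$, and with it each $b_j(\Delta)$, can be computed from the graph of $\Delta$ in polynomial time.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{intro1} and Hochster's formula.

For (3), each facet of $\Delta$ has the form $F$ or $(F\cap N(v))\cup\{v\}$ with $F$ a facet of $\Delta-v$. By Lemma \ref{facets} we can therefore list the facets in polynomial time, adding one vertex at a time. If $b(\lk\tau)\ne0$, then $\fd_\nu(\lk\tau)\neq0$ by Theorem \ref{general}, so $\tau$ is an intersection of $\nu+1$ facets. Hence all degrees occurring in the resolution belong to an explicit set $\mathcal B$ of at most $m^{\nu+1}$ squarefree degrees.

Each differential is recorded by a scalar matrix and the degrees of the basis elements. The part of its kernel in degree $a$ is the null space of the columns of degree at most $a$. To obtain the next differential, choose for each $a\in\mathcal B$ a basis of this space modulo the sum of the corresponding spaces for smaller degrees in $\mathcal B$. There are at most $n$ such steps, and by (2) all the matrices have polynomial size.
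\end{proof}

The hypothesis in part (2) is the right one. The complex of $O_r$ has $2r$ vertices and $3^r$ faces, and all of its links are spheres. So in a class of graphs closed under induced subgraphs, the total Betti number of $J_\Delta$ is polynomially bounded in $n$ if and only if the class omits some $O_r$.

\section{Arbitrary flag complexes and lattices}\label{s:lattices}

With no forbidden subgraph, no single tuple length is distinguished, and we average over several. For $t\ge2$, let $\pi_t(\Delta)$ be the probability that $t$ independent uniformly random facets have empty intersection.

\begin{proposition}\label{holder}
Let $\Delta$ be a flag complex with $m$ facets. For all integers $T\ge1$ and $j\ge-1$,
\[
b_j(\Delta)\le m^{T+1+(j+1)/T}\prod_{t=2}^{T+1}\pi_t(\Delta)^{1/T}.
\]
\end{proposition}

\begin{proof}
We use induction on $j$, and we may assume that $b_j(\Delta)\ne0$. If $j=-1$, then $\Delta=\{\emptyset\}$ and both sides equal $1$.

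Let $j\ge0$, so that all facets are nonempty. If some facet $Q$ met every facet, then $\Delta$ would be the union of the stars of the vertices of $Q$, which is contractible by Lemma \ref{cluster}. Hence $\pi_2(\Delta)\ge1/m$.

Let $p_\tau$ be the probability that a uniformly random facet is disjoint from $\tau$. Let
\[
a_{t,\tau}=(m_\tau/m)^t\,\pi_t(\lk\tau)
\]
be the probability that $t$ random facets have intersection exactly $\tau$. Then $\sum_\tau p_\tau a_{t,\tau}=\pi_{t+1}(\Delta)$. Since $m_\tau\le m$, the induction hypothesis gives
\[
b_{j-1}(\lk\tau)\le m^{T+1+j/T}\prod_{t=2}^{T+1}a_{t,\tau}^{1/T}.
\]
Apply Proposition \ref{glue} with $W$ a uniformly random facet, take expectations, and use H\"older's inequality. This yields
\[
b_j(\Delta)\le m^{T+1+j/T}\sum_\tau\prod_{t=2}^{T+1}(p_\tau a_{t,\tau})^{1/T}
\le m^{T+1+j/T}\prod_{t=2}^{T+1}\pi_{t+1}(\Delta)^{1/T}.
\]
The last product is $\prod_{t=2}^{T+1}\pi_t(\Delta)^{1/T}$ multiplied by $(\pi_{T+2}(\Delta)/\pi_2(\Delta))^{1/T}$, and this factor is at most $m^{1/T}$.
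\end{proof}

The range of $j$ is limited by a halving argument of the kind used in \cite{dhs}.

\begin{lemma}\label{halving}
If a flag complex with $m$ facets has $b_j(\Delta)\ne0$, then $j+1\le\log_2m$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, and we may assume that $j\ge0$. Then $\Delta$ is not a simplex, so it has two nonadjacent vertices. No facet contains both, so one of them, say $v$, lies in at most $m/2$ facets. By \eqref{mv1}, either $b_j(\Delta-v)\ne0$ or $b_{j-1}(\lk v)\ne0$. These complexes have at most $m$ and at most $m/2$ facets respectively, and the claim follows.
\end{proof}

Recall that a lattice has \emph{breadth} at most $\nu$ if the join of any nonempty finite set is already the join of at most $\nu$ of its elements.

\begin{proof}[Proof of Theorem \ref{intro3}]
For $j\ge0$, Proposition \ref{holder} with $T=\lceil\sqrt{j+1}\,\rceil$ gives
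\[
b_j(\Delta)\le m^{2\sqrt{j+1}+2}.
\]
By Lemma \ref{halving}, only the indices with $j+1\le\log_2m$ contribute, and there are at most $m$ of them. This proves the first assertion, the case $\Delta=\{\emptyset\}$ being trivial.

Now let $L$ be a lattice with $N\ge2$ elements. Form a graph from two disjoint cliques $A=\{a_x:x\ne\hat0\}$ and $B=\{b_y:y\ne\hat1\}$ by joining $a_x$ to $b_y$ when $x\le y$. Let $\Delta$ be its clique complex. Every clique is contained in one of the cliques
\[
\{a_x\in A:x\le z\}\cup\{b_y\in B:y\ge z\},\qquad z\in L,
\]
so $\Delta$ has at most $N$ facets.

The complex $\Delta$ is the union of the simplex on $A$ and the subcomplex $\bigcup_{b\in B}\st b$, and both are contractible. Their intersection consists of the subsets of $L\setminus\{\hat0\}$ whose join is not $\hat1$. Sending a nonempty such subset to its join shows, by Quillen's fiber lemma \cite{bjorner}, that the intersection is homotopy equivalent to the order complex of $L\setminus\{\hat0,\hat1\}$. By the Mayer--Vietoris sequence, this order complex has total Betti number $b(\Delta)$. Its reduced Euler characteristic is $\mu(\hat0,\hat1)$, so $|\mu(\hat0,\hat1)|\le b(\Delta)$. The first assertion now gives the bound for general lattices.

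Finally, an induced $O_{\nu+1}$ in $\Delta$ consists of pairs $a_{x_i},b_{y_i}$, for $1\le i\le \nu+1$, with $x_l\le y_i$ exactly when $l\ne i$. Then omitting any $x_i$ lowers the join $x_1\vee\dots\vee x_{\nu+1}$. So if $L$ has breadth at most $\nu$, then $\Delta$ is $O_{\nu+1}$-free, and Theorem \ref{intro1} gives $b(\Delta)\le N^{2\nu+1}$.
\end{proof}

\end{document}
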